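\documentclass[leqno]{amsart}

\usepackage{amssymb, amsmath, amsthm, enumerate}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\scl}{sc}

\title[Littlewood-Paley inequalities in UMD spaces]{Littlewood-Paley inequalities in UMD spaces and Sidon sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Bourgain, the dyadic Littlewood-Paley inequality holds for functions with values in any UMD space. We determine all lacunary sets $E$ of finite order for which the same is true: they are those for which every sumset $A+B$ meets $O(\#A+\#B)$ complementary intervals of $E$. For an arbitrary closed null set this condition is still necessary, and it is equivalent to the bound $O((p-1)^{-3/2})$ for the associated scalar Marcinkiewicz multipliers. Necessity rests on a new construction of UMD spaces, which also shows that a set of characters is a Sidon set if, and only if, it is unconditional with coefficients in every UMD space.
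\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $E\subset\R$ be a non-empty closed null set and let $\I_E$ be the collection of components of $\R\setminus E$. Write $P_I$ for the Fourier projection onto an interval $I$. Given a complex Banach space $X$ and $1<p<\infty$, we say that $E$ has property $\mathrm{LP}(p,X)$ if there is a constant $C$ such that
\begin{equation}\label{LP}
\Big\|\sum_{I\in\mathcal{J}}\epsilon_I P_I(f)\Big\|_{L^p(\R;X)}\le C\|f\|_{L^p(\R;X)}
\end{equation}
for all finite $\mathcal{J}\subseteq\I_E$ and all signs $\epsilon_I$. For $X=\mathbb{C}$ this amounts to the two-sided $L^p$ inequality for the square function $(\sum_{I}|P_I(f)|^2)^{1/2}$.

The basic example is the dyadic set $E_1=\{0\}\cup\{\pm2^k\}_{k\in\Z}$. Following P. Sj\"ogren and P. Sj\"olin \cite{SS}, a closed null set $E'$ is a \emph{successor} of $E$ if, for some $c>0$, one has $|x-y|\ge c\operatorname{dist}(x,E)$ for all distinct $x,y\in E'$. A set obtained from a single point by taking successors finitely many times is \emph{lacunary of finite order}. Such sets have property $\mathrm{LP}(p,\mathbb{C})$ for all $1<p<\infty$ \cite{SS}. So do all rearrangements of intervals of lacunary lengths, as was conjectured by K. E. Hare and I. Klemes \cite{HK} and recently proved by S. Kr\'ol \cite{Krol}.

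The dyadic set has two finer properties. The first is quantitative. J. Bourgain \cite{B89} showed that the norm of its square function is of order $(p-1)^{-3/2}$ as $p\to1^+$, and T. Tao and J. Wright \cite{TW} obtained the same order for Marcinkiewicz multipliers, together with an $L\log^{1/2}L$ endpoint estimate. O. Bakas \cite{Bakas} proved that the exponent of the square function becomes $2$ for $E_2=\{\pm(2^k-2^l):k>l\}$, and obtained $1+N/2$ for sums of $N$ powers of two. Later, Bakas, Ciccone, Di Plinio, Fraccaroli, Parissis, and Vitturi \cite{BCD} showed that scalar estimates of this kind for a general set $E$ are equivalent to uniform Zygmund-type inequalities for certain sets of integers derived from $E$.

The second property, also due to Bourgain \cite{B86}, is that $E_1$ has property $\mathrm{LP}(p,X)$ for every UMD space $X$, that is, whenever martingale differences are unconditional in $L^p(X)$. This result underlies the theory of vector-valued Fourier multipliers; see \cite{HNVW}. The iteration that produces sets of higher order is not available in this generality, because it requires Pisier's property $(\alpha)$; see \cite{CPSW, Zim}.

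Our aim is to find out which sets share these two properties with $E_1$. Both turn out to be governed by the following \emph{sumset condition}: there is a $K\in\mathbb{N}$ such that
\begin{equation}\label{S}
\#\{I\in\I_E: I\cap(A+B)\neq\emptyset\}\le K(\#A+\#B)\quad\text{for all finite }A,B\subset\R.
\end{equation}
Our main result is the following.

\begin{theorem}\label{main}
For a lacunary set $E$ of finite order the following are equivalent.
\begin{enumerate}[\rm(i)]
\item $E$ has property $\mathrm{LP}(p,X)$ for every UMD space $X$ and every $1<p<\infty$.
\item $E$ has property $\mathrm{LP}(2,X)$ for every UMD space $X$.
\item $E$ satisfies \eqref{S}.
\end{enumerate}
The implication {\rm(ii)}$\Rightarrow${\rm(iii)} holds for every closed null set.
\end{theorem}

We do not know whether (iii) implies (i) for sets of infinite order. The scalar counterpart needs no restriction on $E$. Let $\mathcal{M}_E$ be the class of Marcinkiewicz symbols $m$ with $\|m\|_\infty+\sup_{I\in\I_E}\operatorname{Var}_I(m)\le1$. A \emph{transversal} is a subset of $\R\setminus E$ with at most one point in each $I\in\I_E$. Recall that a set $\Lambda$ of characters of a compact abelian group $G$ is a \emph{Sidon set} if $\sum|c_\lambda|\le C\|\sum c_\lambda\lambda\|_{\infty}$ for all finite sums over $\Lambda$. Real numbers are regarded as characters of the Bohr compactification of $\R$.

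\begin{theorem}\label{scalar}
For a non-empty closed null set $E$ the following are equivalent.
\begin{enumerate}[\rm(a)]
\item $E$ satisfies \eqref{S}.
\item The finite transversals have uniformly bounded Sidon constants.
\item Uniformly in $m\in\mathcal{M}_E$ and $t>0$,
$$|\{|T_m(f)|>t\}|\le C\int_\R\frac{|f|}{t}\log^{1/2}\Big(e+\frac{|f|}{t}\Big)\,dx .$$
\item $\sup_{m\in\mathcal{M}_E}\|T_m\|_{L^p(\R)\to L^p(\R)}\le C(p-1)^{-3/2}$ for $1<p\le2$.
\end{enumerate}
\end{theorem}

Thus the mere validity of \eqref{LP} in all UMD spaces, with no information on the constants, forces the exponent $3/2$ and the Tao--Wright estimate.

The main difficulty is to produce a UMD space that detects an arbitrarily slow failure of \eqref{S}. G. Pisier \cite{P78a} showed that Sidon sets behave like random signs when the coefficients lie in an arbitrary Banach space. The converse is easy if one may use a space such as $C(G)$. We show that UMD spaces are enough.

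\begin{theorem}\label{sidon}
A set $\Lambda$ of characters of a compact abelian group $G$ is a Sidon set if, and only if, for every UMD space $X$ there is a constant $C$ such that
\begin{equation}\label{unc}
\Big\|\sum_{\lambda\in\Lambda}\epsilon_\lambda x_\lambda\lambda\Big\|_{L^2(G;X)}\le C\Big\|\sum_{\lambda\in\Lambda}x_\lambda\lambda\Big\|_{L^2(G;X)}
\end{equation}
for all finitely supported families $(x_\lambda)$ in $X$ and all signs $\epsilon_\lambda$.
\end{theorem}

Lebesgue spaces and Schatten classes cannot serve this purpose; see Section \ref{remarks}. The spaces we use come from a general statement in convex geometry. Let $D$ be the Euclidean unit ball of $\R^n$ and let $g$ be a standard Gaussian vector in $\R^n$. The normalised mean width of $V\subseteq\R^n$ is
$$w(V):=n^{-1/2}\,\E\sup_{v\in V}|\langle g,v\rangle| .$$
Let $H$ be the periodic Hilbert transform. By the theorems of Burkholder and Bourgain, $X$ is UMD exactly when $H$ is bounded on $L^2(\T;X)$; see \cite[Chapter 5]{HNVW}.

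\begin{theorem}\label{envelope}
There is an absolute constant $C_0$, and for every $\eta>0$ there is a $\delta>0$, with the following property. For every $n$, every set $V\subseteq D$ with $w(V)\le\delta$ is contained in the unit ball $B_X$ of a normed space $X=(\R^n,\|\cdot\|)$ such that
$$w(B_X)\le\eta\qquad\text{and}\qquad\|H\|_{L^2(\T;X)\to L^2(\T;X)}\le C_0 .$$
\end{theorem}

The idea behind Theorem \ref{envelope} is that if $f$ takes its values in a set of small width, then $H(f)$ takes most of its values in another such set, which does not depend on $f$. We prove this by applying Jensen's inequality to $\Phi(f+iH(f))$, where $\Phi$ is the Laplace transform of a truncated Gaussian measure. The argument is modelled on the complex-variable proof of Kolmogorov's inequality; holomorphic functions on tubes over convex bodies were used for a different purpose by F. Nazarov \cite{Naz}. We then iterate, and combine the resulting bodies as in the construction of Davis, Figiel, Johnson, and Pe{\l}czy\'nski \cite{DFJP}. For the sufficiency in Theorem \ref{main}, we show that under \eqref{S} the sign matrices for which one would normally need property $(\alpha)$ are built from boundedly many martingale transforms.

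Theorems \ref{envelope}, \ref{sidon}, \ref{scalar}, and \ref{main} are proved in this order in Sections \ref{proof_env}--\ref{proof_main}. Section \ref{remarks} contains examples.

\subsection*{Notation}
We write $a\lesssim b$ if $a\le Cb$, and $a\sim b$ if $a\lesssim b\lesssim a$. Implied constants are absolute unless stated otherwise. We put $e(x):=e^{2\pi ix}$ and $\Delta_k:=[2^k,2^{k+1})$, and $T_m$ is the Fourier multiplier with symbol $m$. The symbols $r_i,r'_k$ denote independent random signs, and $g_\lambda,g'_\lambda$ denote independent standard real Gaussians.

A \emph{body} is a symmetric convex compact set $V\subset\R^n$ with non-empty interior. The norm with unit ball $V$ is $\|\cdot\|_V$, and $L^p(V):=L^p(\T;(\R^n,\|\cdot\|_V))$. The Euclidean norm is $|\cdot|$, and $\langle\cdot,\cdot\rangle$ is extended bilinearly to $\mathbb{C}^n$.

For a finite set $A$ of characters let $W(A):=\E\|\sum_{\lambda\in A}g_\lambda\lambda\|_\infty$. We shall use the theorems of Rudin and Pisier \cite{Rudin, P78b, P81}, according to which each of the following conditions is equivalent to $\Lambda$ being a Sidon set, with constants that control one another:
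\begin{align}
\Big\|\sum_{\lambda\in\Lambda}c_\lambda\lambda\Big\|_{L^q(G)}&\le C\sqrt q\,\Big(\sum_{\lambda\in\Lambda}|c_\lambda|^2\Big)^{1/2}&&\text{for all $q\ge2$ and all $(c_\lambda)$};\label{P1}\\
W(A)&\ge c\,\#A&&\text{for all finite }A\subseteq\Lambda.\label{P2}
\end{align}

\section{Proof of Theorem \ref{envelope}}\label{proof_env}

The width $w$ is monotone, is subadditive under sums and unions, and does not change on passing to the closed symmetric convex hull. Also $w(D)\le1$. We deduce the theorem from the following lemma, which is proved in Section \ref{one_step}.

\begin{lemma}\label{step}
Let $0<\delta\le1$ and let $V\subseteq D$ be a body with $w(V)\le\delta$. Then there is a body $V'\subseteq D$ with $w(V')\lesssim\delta^{1/8}$ such that
$$\|H(f)\|_{L^2(V')}\lesssim\|f\|_{L^2(V)}\quad\text{for all }f\in L^2(V).$$
\end{lemma}

Given $\eta\in(0,1)$, choose $m\ge2$ with $2^{-m}\le\eta/2$. Let $V_0$ be the closed symmetric convex hull of $V\cup\delta D$, so that $w(V_0)\le2\delta$. Define $V_{k+1}:=V_k'$ for $0\le k\le m-2$, and put $V_m:=D$. If $\delta$ is small enough in terms of $\eta$ alone, then $w(V_k)\le\eta/4$ for all $k<m$. Define
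$$\|x\|:=\min\Big\{\Big(\sum_{k=0}^m4^k\|x_k\|_{V_k}^2\Big)^{1/2}:x=x_0+\dots+x_m\Big\}.$$
The unit ball of this norm satisfies $V\subseteq B_X\subseteq\sum_k2^{-k}V_k$. Hence $w(B_X)\le\eta/2+2^{-m}\le\eta$.

A simple function $f:\T\to X$ can be written as a sum of simple functions $f_0,\dots,f_m$ with $\sum_k4^k\|f_k\|^2_{L^2(V_k)}=\|f\|^2_{L^2(\T;X)}$. To estimate $H(f)$, we place $H(f_k)$ in position $k+1$ for $k\le m-2$, and $H(f_{m-1}+f_m)$ in position $m$. Since $H$ is a contraction on $L^2(D)$, this gives
$$\|H(f)\|^2_{L^2(\T;X)}\le\sum_{k=0}^{m-2}4^{k+1}\|H(f_k)\|^2_{L^2(V_{k+1})}+4^m\|f_{m-1}+f_m\|^2_{L^2(D)} .$$
By Lemma \ref{step} and the inclusion $V_{m-1}\subseteq D$, the right-hand side is at most an absolute constant times $\|f\|^2_{L^2(\T;X)}$. This proves Theorem \ref{envelope}.

\subsection{Proof of Lemma \ref{step}}\label{one_step}

We need two standard facts about Gaussian processes; see \cite[Chapter 3]{LT}. If a set $\Sigma$ is covered by $N$ balls of radius $\rho$ with centres in $D$, then
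\begin{equation}\label{union}
w(\Sigma)\le\rho+(2n^{-1}\log(2N))^{1/2}.
\end{equation}
Conversely, by Sudakov's inequality, $V$ is covered by at most $\exp(Cn\,w(V)^2/\rho^2)$ balls of radius $\rho$ with centres in $V$.

Put $a:=\delta n$. Suppose first that $a<1$. Every $v\in V$ satisfies $|v|\le2\,\E|\langle g,v\rangle|\le2\delta\sqrt n\le2\sqrt\delta$, so we may take $V'=\min(1,2\sqrt\delta)D$. From now on $a\ge1$.

\smallskip
\emph{Step 1: an entire function.} The event
$$\Omega:=\Big\{\sup_{v\in V}|\langle g,v\rangle|\le2\delta\sqrt n\Big\}$$
has probability at least $1/2$ and is invariant under $g\mapsto-g$. Define the entire function
$$\Phi(z):=\E\big[\exp(\sqrt n\,\langle g,z\rangle)\,\big|\,\Omega\big]\qquad(z\in\mathbb{C}^n).$$
By the symmetry and the definition of $\Omega$,
\begin{equation}\label{Phi}
\Phi(x)\ge1\quad\text{and}\quad|\Phi(x+iy)|\le\exp(2a\|x\|_V)\qquad(x,y\in\R^n).
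\end{equation}
We claim that the set
$$\Sigma:=\{y\in D:|\Phi(x+iy)|\ge e^{-2a}\text{ for some }x\in V\}$$
satisfies
\begin{equation}\label{small}
w(\Sigma)\lesssim\sqrt\delta .
\end{equation}

Cover $V$ by at most $e^{Ca}$ balls of radius $\sqrt\delta$ centred in $V$, and fix one centre $x_0$. Suppose that the points $z_j=u_j+iy_j$, $1\le j\le N$, satisfy
$$|u_j|\le\sqrt\delta,\qquad|\Phi(x_0+z_j)|\ge e^{-2a},\qquad|y_j-y_l|\ge6\sqrt\delta\quad(j\ne l).$$
Put $k_j:=\exp(\sqrt n\langle g,z_j\rangle)$ and $h:=\mathbb{P}(\Omega)^{-1}\chi_\Omega\exp(\sqrt n\langle g,x_0\rangle)$. Then $\Phi(x_0+z_j)=\E(hk_j)$ and $\E h^2\le2e^{4a}$. Moreover,
$$|\E(k_j\overline{k_l})|=\exp\Big(\frac n2\big(|u_j+u_l|^2-|y_j-y_l|^2\big)\Big),$$
which is at most $e^{2a}$ if $j=l$ and at most $e^{-16a}$ otherwise. For suitable unimodular $c_j$, the Cauchy--Schwarz inequality yields
$$N^2e^{-4a}\le\Big|\E\Big(h\sum_jc_jk_j\Big)\Big|^2\le2e^{4a}\big(Ne^{2a}+N^2e^{-16a}\big).$$
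As $a\ge1$, it follows that $N\le4e^{10a}$. Summing over the centres $x_0$, we see that every $6\sqrt\delta$-separated subset of $\Sigma$ has at most $e^{C'a}$ points. Applying \eqref{union} to a maximal such subset gives \eqref{small}.

\smallskip
\emph{Step 2: a weak-type inequality.} Let $U$ be the closed symmetric convex hull of $\Sigma\cup\sqrt\delta D$. This is a body with $w(U)\lesssim\sqrt\delta$.

Let $f:\T\to\R^n$ be a trigonometric polynomial. Then $F:=f+iH(f)$ extends holomorphically to the disc, and its value at the origin is $\int_\T f\in\R^n$. By subharmonicity and the first inequality in \eqref{Phi}, $\int_\T\log|\Phi(F)|\ge0$. The second inequality in \eqref{Phi} now gives
\begin{equation}\label{jensen}
\int_\T\log^-|\Phi(F)|\le\int_\T\log^+|\Phi(F)|\le2a\|f\|_{L^1(V)} .
\end{equation}
At a point where $H(f)\notin U$, at least one of the inequalities
$$\|f\|_V>1,\qquad|H(f)|>1,\qquad\log^-|\Phi(F)|>2a$$
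holds. Each of them holds on a set of measure $\lesssim\|f\|_{L^1(V)}$. For the first this is Chebyshev's inequality, and for the third it follows from \eqref{jensen}. For the second, use Kolmogorov's inequality for Hilbert-space-valued functions and $|f|\le\|f\|_V$. By homogeneity and density,
\begin{equation}\label{weak}
|\{\|H(f)\|_U>t\}|\lesssim t^{-1}\|f\|_{L^1(V)}\qquad(t>0,\ f\in L^1(V)).
\end{equation}

\smallskip
\emph{Step 3: interpolation.} Let $\theta:=\delta^{1/8}$ and $U':=\theta^{-3}U+\theta D$. Then $w(U')\lesssim\theta$. By \eqref{weak}, $H$ maps $L^1(V)$ to $L^{1,\infty}(U')$ with norm $\lesssim\theta^3$. Since $H$ is bounded on $L^3(D)$ uniformly in $n$, it maps $L^3(V)$ to $L^3(U')$ with norm $\lesssim\theta^{-1}$. By Marcinkiewicz interpolation, its norm from $L^2(V)$ to $L^2(U')$ is $\lesssim(\theta^3)^{1/4}(\theta^{-1})^{3/4}=1$. As $H$ is also a contraction from $L^2(V)$ to $L^2(D)$, the body $V':=U'\cap D$ has the required properties. \qed

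\section{Proof of Theorem \ref{sidon}}\label{proof_sidon}

If $\Lambda$ is a Sidon set, every choice of signs on $\Lambda$ is the restriction of the Fourier transform of a measure of uniformly bounded norm. Convolution with this measure gives \eqref{unc} in every Banach space. The converse is contained in the following lemma.

\begin{lemma}\label{detect}
Let $\mathcal{L}$ be a family of finite sets of characters of $G$ whose Sidon constants are unbounded. Then there is a UMD space $X$ for which \eqref{unc} does not hold uniformly in $\Lambda\in\mathcal{L}$.
\end{lemma}

\begin{proof}
Fix $\eta>0$ and let $\delta$ be given by Theorem \ref{envelope}. By the criterion \eqref{P2}, some member of $\mathcal{L}$ has a subset $A$, of cardinality $n\ge1$, with $W(A)\le\delta n$. Define
$$u(t):=n^{-1/2}(\lambda(t))_{\lambda\in A}\in\mathbb{C}^n,\qquad V:=\{\re(\zeta u(t)):t\in G,\ |\zeta|=1\}.$$
Then $V\subseteq D$ and $w(V)=W(A)/n\le\delta$. Let $\|\cdot\|$ be the norm given by Theorem \ref{envelope} and let $\|\cdot\|_*$ be its dual, so that $\E\|g\|_*\le\eta\sqrt n$. Let $X_\eta$ be $\mathbb{C}^n$ with the norm $\sup_{|\zeta|=1}\|\re(\zeta z)\|$. This norm lies between the maximum and the sum of $\|\re z\|$ and $\|\im z\|$. Hence $H$ is bounded on $L^2(\T;X_\eta)$ by an absolute constant. Moreover, $\|u(t)\|_{X_\eta}\le1$ for all $t$.

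Fix $t$, write $u=u(t)$, and let $ru$ be the coordinatewise product of $u$ with random signs. We have
$$1=|ru|^2\le\|ru\|_{X_\eta}\big(\|r\re u\|_*+\|r\im u\|_*\big).$$
The coordinates of $u$ have modulus $n^{-1/2}$. By the contraction principle and the comparison of signs with Gaussians, each of the two dual norms has expectation at most $2n^{-1/2}\E\|g\|_*\le2\eta$. Jensen's inequality therefore gives $\E\|ru(t)\|_{X_\eta}\ge1/(4\eta)$. After integrating in $t$, we find a choice of signs which shows that the constant in \eqref{unc} for $A$ and $X_\eta$ is at least $1/(4\eta)$.

Finally, let $X$ be the $\ell^2$-sum of the spaces $X_{1/j}$, $j\ge2$. Then $H$ is bounded on $L^2(\T;X)$, so $X$ is the required UMD space.
\end{proof}

\section{Proof of Theorem \ref{scalar}}\label{proof_scalar}

We begin with two observations, which will also be used in Section \ref{proof_main}. Let $G$ be the Bohr compactification of $\R$. If $F$ is a trigonometric polynomial with real frequencies and coefficients in a Banach space $X$, and $\phi\in L^p(\R)$, then
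\begin{equation}\label{transfer}
\lim_{\varepsilon\to0^+}\varepsilon^{1/p}\|F\,\phi(\varepsilon\,\cdot)\|_{L^p(\R;X)}=\|F\|_{L^p(G;X)}\|\phi\|_{L^p(\R)} .
\end{equation}
For step functions $\phi$ this is the mean value property of the almost periodic function $\|F\|^p$, and the general case follows by density.

\begin{lemma}\label{count}
Assume \eqref{S}. If $N$ pairwise disjoint intervals $[u_j,v_j)$ all meet $E$ and have their left endpoints in $A+B$, then $N\le K(\#A+\#B)$.
\end{lemma}

\begin{proof}
Order the intervals from left to right and pick $x_j\in E\cap[u_j,v_j)$. For almost every small $t>0$, the points $u_j-t$ avoid $E$ and satisfy $u_j-t<x_j<u_{j+1}-t$. They therefore lie in distinct members of $\I_E$. Apply \eqref{S} to $A-t$ and $B$.
\end{proof}

\subsection{The implication (a)$\Rightarrow$(c)}

The \emph{scale} of a pair of distinct reals $x,y$ is $\lfloor\log_2|x-y|\rfloor$. Let $\scl(A)$ be the number of different scales of pairs from $A$. We first show that there is a $c=c(K)>0$ such that every finite transversal $A$ with $\#A\ge2$ satisfies
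\begin{equation}\label{scales}
\scl(A)\ge c\,\#A .
\end{equation}

Put $M:=2\cdot4^{8K}$ and take $q:=\lfloor\#A/M\rfloor$ disjoint groups of $M$ consecutive points of $A$. Let $F_0$ be one of the groups. For $j<8K$, divide the convex hull of $F_j$ into four equal intervals, and let $F_{j+1}$ be the largest of the resulting four parts of $F_j$. Each $F_j$ has at least two points. Choose $a\in F_{8K}$, and let $\lambda_j\in F_j$ be farthest from $a$. Then
$$0<|\lambda_{j+1}-a|\le\tfrac14\operatorname{diam}F_j\le\tfrac12|\lambda_j-a|,$$
so the $8K+1$ pairs $a,\lambda_j$ have distinct scales. At least $4K+1$ of the $\lambda_j$ lie on the same side of $a$. Suppose that it is the right side, the other case being symmetric, and let $k_0<\dots<k_{4K}$ be their scales. For $0\le i<2K$, the interval $[a+2^{k_{2i}},a+2^{k_{2i+2}})$ contains two points of $A$, so its interior meets $E$. These $2K$ intervals are disjoint and lie in the convex hull of $F_0$.

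Do this for every group, and apply Lemma \ref{count} to the $q$ points $a$ and the numbers $\pm2^k$, where $k$ runs over the scales of $A$. We get $2Kq\le K(q+2\scl(A))$. Hence $q\le2\scl(A)$ and $\#A\le3M\scl(A)$, which is \eqref{scales}.

The selection of pairs with lacunary differences in the next lemma is also the key step in Kr\'ol's treatment of endpoint sets in \cite{Krol}.

\begin{lemma}\label{pairs}
If every finite subset $A$ of $\Lambda\subset\R$ with $\#A\ge2$ satisfies \eqref{scales}, then $\Lambda$ is a Sidon set with a constant depending only on $c$.
\end{lemma}

\begin{proof}
Given such an $A$, take a maximal family of disjoint pairs in $A$ with distinct scales, and let $N\ge1$ be its size. Every pair of remaining points has one of these $N$ scales, so $\#A-2N\le\max(1,N/c)$. Restricting the scales to a residue class modulo $3$, we obtain at least $c'\#A$ disjoint pairs whose positive differences form a set $A'$ that is lacunary with ratio at least $4$.

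Consider the Gaussian process $Z_A(x):=\re\sum_{\lambda\in A}(g_\lambda+ig'_\lambda)e(\lambda x)$, and define $Z_{A'}$ likewise. Since the pairs are disjoint,
$$\sum_{d\in A'}|e(dx)-e(dy)|^2\le2\sum_{\lambda\in A}|e(\lambda x)-e(\lambda y)|^2 .$$
The Sudakov--Fernique inequality gives $\E\sup Z_{A'}\lesssim\E\sup Z_A\lesssim W(A)$. Integration against a Riesz product gives $\sup Z_{A'}\ge\frac12\sum_{d\in A'}|g_d+ig'_d|$. Thus \eqref{P2} holds.
\end{proof}

By \cite[Corollary E.1]{BCD}, statement (c) holds provided that the sets
$$\Gamma=\{\lfloor2^np_I\rfloor:I\in\I_E\},\qquad n\in\Z,\quad p_I\in\overline I,$$
satisfy Zygmund's inequality $\|\widehat f\|_{\ell^2(\Gamma)}\le C\|f\|_{L\log^{1/2}L(\T)}$ with a common constant. This inequality is the dual form of \eqref{P1}, so it suffices to check the hypothesis of Lemma \ref{pairs} for $\Gamma$.

Let $A\subseteq\Gamma$ be finite; we may assume that $\#A\ge8$. Choose a $4$-separated subset $A'$ with $\#A'\ge\#A/4$. For each $k\in A'$, choose an $I$ with $k=\lfloor2^np_I\rfloor$ and a point $\lambda_k\in I$ with $|2^n\lambda_k-k|<1$. The $\lambda_k$ form a transversal, and $2^n|\lambda_k-\lambda_l|$ is within a factor $2$ of $|k-l|$. So \eqref{scales} gives $\scl(A)\ge c\,\#A/12$, as required.

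\subsection{The remaining implications}

Here implied constants may depend on the constant in the statement that is assumed.

\smallskip
(c)$\Rightarrow$(d). Split $f$ at height $t$, and apply (c) to the large part and the $L^2$ bound to the small part. Integrating in $t$ gives, for $1<p\le3/2$,
$$\|T_m(f)\|_p^p\lesssim\Big(1+\int_1^\infty s^{-p}\log^{1/2}(e+s)\,ds\Big)\|f\|_p^p\lesssim(p-1)^{-3/2}\|f\|_p^p .$$
The range $3/2\le p\le2$ follows by interpolation.

\smallskip
(d)$\Rightarrow$(b). Let $\Lambda$ be a finite transversal and let $F$ be a scalar trigonometric polynomial. For small $\tau>0$, the symbol $m=\frac13\sum_{\lambda\in\Lambda}r_\lambda\chi_{[\lambda,\lambda+\tau]}$ belongs to $\mathcal{M}_E$, and no interval $(\lambda,\lambda+\tau]$ contains a frequency of $F$. If $\widehat\phi\in C_c^\infty(\R)$ and $\varepsilon$ is small, then
$$T_m(F\,\phi(\varepsilon\,\cdot))(x)=\frac13\Big(\sum_{\lambda\in\Lambda}r_\lambda\widehat F(\lambda)e(\lambda x)\Big)P_{(0,\infty)}(\phi)(\varepsilon x).$$
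The norm of $P_{(0,\infty)}$ on $L^p(\R)$ is $\gtrsim(p-1)^{-1}$. Hence (d), \eqref{transfer}, and Khintchine's inequality give
$$\|\widehat F\|_{\ell^2(\Lambda)}\lesssim(p-1)^{-1/2}\|F\|_{L^p(G)}\qquad(1<p\le2).$$
By duality, $\Lambda$ satisfies \eqref{P1} with a uniform constant.

\smallskip
(b)$\Rightarrow$(a). This is the classical argument showing that Sidon sets meet sumsets sparsely. Suppose that $A+B$ meets $N$ members of $\I_E$. Choose a transversal $\Lambda\subseteq A+B$ with $N$ points, and write each of them as $\lambda=a(\lambda)+b(\lambda)$. By \eqref{P2}, separation of real and imaginary parts, and convexity,
$$N\lesssim W(\Lambda)\le4\,\E\max_{u\in\{\pm1\}^A,\ v\in\{\pm1\}^B}\Big|\sum_{\lambda\in\Lambda}g_\lambda u_{a(\lambda)}v_{b(\lambda)}\Big|\lesssim\big(N(\#A+\#B)\big)^{1/2}.$$
This gives \eqref{S} and completes the proof of Theorem \ref{scalar}.

\section{Proof of Theorem \ref{main}}\label{proof_main}

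The implication (i)$\Rightarrow$(ii) is trivial. Suppose that an arbitrary closed null set $E$ satisfies (ii), and let $X$ be UMD. Apply \eqref{LP} to $F\,\phi(\varepsilon\,\cdot)$, where the frequencies of $F$ form a finite transversal and $\widehat\phi\in C_c^\infty(\R)$. By \eqref{transfer}, inequality \eqref{unc} holds in $X$ uniformly over all finite transversals. By Lemma \ref{detect} their Sidon constants are bounded, and Theorem \ref{scalar} gives (iii).

It remains to prove (iii)$\Rightarrow$(i). Fix a UMD space $X$ and $1<p<\infty$. Then $Y:=L^p(\R;X)$ is UMD as well. In this section implied constants may depend on $X$, $p$, and $E$, and $\|\cdot\|$ denotes the norm of $Y$ or, for a random sum, its $L^p$-average. We use the following facts; see \cite{B86} and \cite[Chapters 5 and 8]{HNVW}. For finitely many $f_i\in Y$, reals $a_i$, and intervals $J_i$,
\begin{equation}\label{Rbd}
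\Big\|\sum_ir_ie(a_i\,\cdot)f_i\Big\|\sim\Big\|\sum_ir_if_i\Big\|,\qquad\Big\|\sum_ir_iP_{J_i}(f_i)\Big\|\lesssim\Big\|\sum_ir_if_i\Big\|.
\end{equation}
If the spectrum of $f\in Y$ is a compact subset of $(0,\infty)$, then
\begin{equation}\label{dyadic}
\|f\|\sim\Big\|\sum_kr'_kP_{\Delta_k}(f)\Big\|.
\end{equation}

We also need a substitute for property $(\alpha)$. For a finite set $S\subset\Z$ put
$$\sigma(S,k):=(-1)^{\#\{l\in S\,:\,l\le k\}} .$$
If $\mathcal{P}$ is a finite partition of $\Z$ into intervals, called blocks, let $d(S,\mathcal{P})$ be the number of blocks that meet $S$.

\begin{lemma}\label{schur}
Let $L\in\mathbb{N}$ and let $(S_i)$ be a finite family of finite subsets of $\Z$. Suppose that, for every such partition $\mathcal{P}$ and every set $R$ of indices,
\begin{equation}\label{incid}
\sum_{i\in R}d(S_i,\mathcal{P})\le L(\#R+\#\mathcal{P}).
\end{equation}
Then, for all finitely supported families $(y_{ik})$ in $Y$,
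$$\Big\|\sum_{i,k}\sigma(S_i,k)r_ir'_ky_{ik}\Big\|\le C(L,p,X)\Big\|\sum_{i,k}r_ir'_ky_{ik}\Big\|.$$
\end{lemma}

We postpone the proof to Section \ref{matrices}. For a finite set $F\subset\R$, let $\kappa(F)$ be the largest norm on $Y$ of a multiplier whose symbol equals $1$ or $-1$ on each member of $\I_F$. The symbol in \eqref{LP} is an average of two such symbols. So it suffices to bound $\kappa(F)$ uniformly over finite $F\subseteq E$. By definition,
\begin{equation}\label{kappa}
\kappa(F)^{-1}\|f\|\le\Big\|\sum_{J\in\I_F}r_JP_J(f)\Big\|\le\kappa(F)\|f\| .
\end{equation}

Let $F\subseteq F'\subseteq E$ be finite. Call $F'$ a \emph{simple extension} of $F$ if, for every $J\in\I_F$ meeting $F'$, there is a real number $a_J\le\inf J$ such that each interval $a_J+\Delta_k$ contains at most one point of $F'\cap J$. We use the same term for the mirror image of this situation. We claim that for every simple extension
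\begin{equation}\label{ext}
\kappa(F')\lesssim\kappa(F)^4 .
\end{equation}

By reflection we may consider only the first situation. Let $\mathcal{R}$ be the set of $J\in\I_F$ that meet $F'$. Form $F^*$ by adding to $F$, for each $J\in\mathcal{R}$, those points $a_J+2^k\in J$ for which $a_J+\Delta_k$ meets $F'\cap J$. Each member of $\I_{F^*}$ contains at most one point of $F'$. On it, a symbol occurring in the definition of $\kappa(F')$ is therefore constant or of the form $\pm(1-2\chi_{(s,\infty)})$. By \eqref{Rbd} and \eqref{kappa}, $\kappa(F')\lesssim\kappa(F^*)^2$. It remains to show that $\kappa(F^*)\lesssim\kappa(F)^2$.

Let $m$ equal $1$ or $-1$ on each member of $\I_{F^*}$. For $J\in\mathcal{R}$, let $S_J$ be the set of $k$ such that $a_J+2^k\in J$ and $m$ changes sign at this point. Up to a sign depending only on $J$, the symbol $m$ equals $\sigma(S_J,k)$ almost everywhere on $J\cap(a_J+\Delta_k)$.

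The family $(S_J)$ satisfies \eqref{incid} with $L=K+2$. Indeed, let $Q\in\mathcal{P}$ meet $S_J$ and be neither the first nor the last block to do so. Then the interval $[a_J+2^{\min Q},a_J+2^{\max Q+1})$ is contained in $J$ and meets $F'\subseteq E$. All these intervals are disjoint, so Lemma \ref{count} gives
$$\sum_{J\in R}(d(S_J,\mathcal{P})-2)\le K(\#R+\#\mathcal{P})\qquad(R\subseteq\mathcal{R}).$$

By density, we may assume that $\widehat f$ is smooth and has compact support disjoint from $F$. Then $h_J:=e(-a_J\,\cdot)P_J(f)$ has compact spectrum in $(0,\infty)$. Using \eqref{Rbd} and \eqref{dyadic} at both ends, and Lemma \ref{schur} in the middle, we obtain
\begin{align*}
\Big\|\sum_{J\in\mathcal{R}}r_JP_J(T_mf)\Big\|&\sim\Big\|\sum_{J\in\mathcal{R}}\sum_k\sigma(S_J,k)r_Jr'_kP_{\Delta_k}(h_J)\Big\|\\
&\lesssim\Big\|\sum_{J\in\mathcal{R}}\sum_kr_Jr'_kP_{\Delta_k}(h_J)\Big\|\sim\Big\|\sum_{J\in\mathcal{R}}r_JP_J(f)\Big\|.
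\end{align*}
On the other members of $\I_F$ the symbol $m$ is constant. Hence \eqref{kappa} gives $\|T_mf\|\lesssim\kappa(F)^2\|f\|$, and \eqref{ext} follows.

We now use the assumption of finite order. Let $E^{(0)},\dots,E^{(N)}=E$ be a chain of successors, with constant $c$, that starts from a single point. Put $Z_j:=E^{(0)}\cup\dots\cup E^{(j)}$. Given a finite $F\subseteq E$, let $F_j$ consist of $F\cap Z_j$ together with the least and greatest elements of each non-empty set $F\cap I$, $I\in\I_{Z_j}$. Then $F_0\subseteq\dots\subseteq F_N=F$ and $\#F_0\le5$, so $\kappa(F_0)\lesssim1$.

Each member of $\I_{F_j}$ that meets $F$ is contained in some $I=(\alpha,\beta)\in\I_{Z_j}$. If $\alpha$ is finite, consider the intervals
$$\{x\in\alpha+\Delta_k:x-\alpha\le\beta-x\}\qquad(k\in\Z).$$
The $k$-th one has length at most $2^k$ and distance at least $2^k$ from $Z_j$. It thus contains at most $1+1/c$ points of $Z_{j+1}$, and hence at most $5+3/c$ points of $F_{j+1}$. Adding at most one point of $F_{j+1}$ from each of these intervals, simultaneously for all $I$ and $k$, is a simple extension with $a_J=\alpha$. The points nearer to $\beta$ than to $\alpha$ are added in the same way, using the mirror image. So $F_{j+1}$ is reached from $F_j$ by at most $10+6/c$ simple extensions. A bounded number of applications of \eqref{ext} now gives $\kappa(F)\lesssim1$. This proves Theorem \ref{main}.

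\subsection{Proof of Lemma \ref{schur}}\label{matrices}

We refer to the indices $i$ as rows and to the integers $k$ as columns. We may assume that the columns are $1,\dots,n$. The \emph{norm} of a scalar matrix $(b_{ik})$ will mean the norm of the map $\sum r_ir'_ky_{ik}\mapsto\sum b_{ik}r_ir'_ky_{ik}$. It is submultiplicative under entrywise products, and changing the signs of rows does not affect it.

\smallskip
\emph{Step 1: martingales from partitions.} Regard the rows and the columns as the vertices of a single set, each vertex carrying its random sign. Given a partition of the vertices into classes, consider the $\sigma$-algebra generated by the products of two signs from the same class. The conditional expectation of $r_ir'_k$ equals $r_ir'_k$ if $i$ and $k$ are in the same class. Otherwise it is $0$, as one sees by reversing all signs in the class of $i$.

Start from the partition into singletons and merge classes at times $t=1,2,\dots$. This gives a filtration. Let $c_t\in[-1,1]$. Put $b_{ik}=c_t$ if $i$ and $k$ first belong to the same class at time $t$, and $b_{ik}=0$ if they never do. This matrix acts as a martingale transform, so its norm is $\lesssim1$.

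In particular, a matrix of the form $\chi_{\{k\ge l_i\}}$ has norm $\lesssim1$; this is the known triangular contraction property of UMD spaces \cite{KW}. To see it, list the vertices so that row $i$ precedes exactly the columns $k\ge l_i$, and add them one at a time to a single class. Take $c_t=1$ when a column is added and $c_t=0$ otherwise.

\smallskip
\emph{Step 2: non-crossing families.} Say that two finite sets of integers \emph{cross} if both have at least two elements and neither is contained in an interval disjoint from the other. We show that $(\sigma(S_i,k))$ has norm $\lesssim1$ whenever no two of the sets $S_i$ cross.

A \emph{cell} is a pair $(i,C)$, where $C=\{l,\dots,l'-1\}$ and $l<l'$ are consecutive elements of $S_i$. List the cells in order of non-decreasing $\#C$. At the time $t$ of the cell $(i,C)$, merge the class of $i$ with the classes of all columns in $C$, and let $c_t$ be the constant value of $\sigma(S_i,\cdot)$ on $C$.

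We check that $i$ was not in the same class as any column of $C$ before this time. Let $\mathcal{V}$ consist of the columns in $C$ and the rows $j$ with $S_j\subset(l,l')$. Note that $i\notin\mathcal{V}$. Let $(j,C')$ be an earlier cell.
\begin{itemize}
\item If $j\in\mathcal{V}$, then $C'\subseteq C$.
\item If $j=i$, then $C'\cap C=\emptyset$.
\item In the remaining case $S_j\cap[l,l']=\emptyset$, because $S_i$ and $S_j$ do not cross. So $C'$ is disjoint from $C$ or strictly contains it, and the ordering excludes the latter.
\end{itemize}
Thus every earlier merger took place entirely inside or entirely outside $\mathcal{V}$, which proves the assertion.

The matrix given by Step 1 therefore agrees with $\sigma(S_i,k)$ for $\min S_i\le k<\max S_i$. To the left and to the right of this range, $\sigma(S_i,k)$ depends only on $i$. (If $S_i$ is empty, put $\min S_i=\max S_i=n+1$.) The indicator matrices of these three ranges have norm $\lesssim1$ by Step 1, and the claim follows.

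\smallskip
\emph{Step 3: decomposition.} We use a greedy merging procedure of the kind introduced by Guillemot and Marx \cite{GM}. We construct partitions $\mathcal{P}_n,\mathcal{P}_{n-1},\dots,\mathcal{P}_1$ of the columns into intervals, with $\#\mathcal{P}_b=b$, starting from singletons. Call row $i$ \emph{active} in $\mathcal{P}_b$ if $d(S_i,\mathcal{P}_b)>2L$. Applying \eqref{incid} to the set of active rows and absorbing the term $L\#R$, we get
$$\sum_{i\text{ active}}d(S_i,\mathcal{P}_b)\le2Lb .$$
For $b\ge2$ there are at least $b/3$ disjoint pairs of adjacent blocks. Hence the union of some pair meets $S_i$ for at most $6L$ active rows $i$. Merge this pair to obtain $\mathcal{P}_{b-1}$. Any two blocks that occur in the process are nested or disjoint.

For each row $i$, take the first partition in the process in which $i$ is not active. It cuts $S_i$ into at most $2L$ non-empty \emph{pieces} $S=S_i\cap Q_S$, where $Q_S$ is a block of that partition. List the pieces of all rows in order of non-increasing $\#Q_S$.

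Suppose that a piece $S$ crosses an earlier piece $S'$, belonging to row $j$. Then $Q_S$ meets $S'$, and hence $Q_S\subseteq Q_{S'}$. Since $\#S\ge2$, the block $Q_S$ was created by a merger, and this happened no later than the creation of $Q_{S'}$. So row $j$ was still active just before that merger. As $S_j$ meets $Q_S$, there are at most $6L$ such rows $j$. Each of them has at most one piece $S'$ with $Q_{S'}\supseteq Q_S$.

Thus each piece crosses at most $6L$ earlier pieces, and shares its row with fewer than $2L$ others. We can therefore colour the pieces greedily with $8L$ colours, so that pieces of the same colour belong to different rows and do not cross. Let $S_i^\nu$ be the piece of row $i$ with colour $\nu$, or the empty set if there is none. Then
$$\sigma(S_i,k)=\prod_{\nu=1}^{8L}\sigma(S_i^\nu,k),$$
and Step 2 applies to each factor. \qed

\section{Some further remarks}\label{remarks}

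\subsection{Sets of second order}
The closure of the set $E_2$ studied in \cite{Bakas} violates \eqref{S}: the points $2^k-\frac34 2^l$ with $1\le l\le n<k\le2n$ lie in $n^2$ different complementary intervals.

In the opposite direction, let $S_k\subseteq\{0,\dots,k-1\}$, $k\in\mathbb{N}$, be sets no two of which cross, and let
$$E=\{2^k:k\in\mathbb{N}\}\cup\{2^k+2^l:k\in\mathbb{N},\ l\in S_k\}.$$
The cardinalities of the $S_k$ may be unbounded. The proof of \eqref{ext}, with Step 2 of Section \ref{matrices} in place of Lemma \ref{schur}, shows that $E$ satisfies (i). Hence it satisfies all the conditions in Theorems \ref{main} and \ref{scalar}.

\subsection{Rearrangements of lacunary intervals}
The theorem of Kr\'ol \cite{Krol} mentioned in the introduction does not extend to all UMD spaces. Partition $[0,\infty)$ into consecutive intervals of lengths $1,2,4,\dots$, taken in the following order. For $t=2,3,\dots$ take the next $t^2$ exponents, write them as $N+i+jt$ with $0\le i,j<t$, and order them lexicographically in $(i,j)$. Let $a_i$ be the left endpoint of the interval labelled $(i,0)$. For $1\le j<t$, the point $a_i+2^{N+jt}$ lies in the interior of the interval labelled $(i,j)$. Thus a sumset with $\#A+\#B<2t$ meets $t(t-1)$ intervals. By Theorems \ref{main} and \ref{scalar}, this partition fails \eqref{LP} in some UMD space, and its Marcinkiewicz multipliers do not satisfy the uniform Tao--Wright estimate (c).

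\subsection{Comparison with Schatten classes}
There are non-Sidon sets of integers that are completely bounded $\Lambda(q)$ sets for every finite $q>2$; see \cite{HM}. For such a set, every bounded symbol supported on it is a multiplier of $L^2(\T;X)$ when $X$ is $L^q$ or the Schatten class $S^q$ with $2\le q<\infty$, and by duality also when $1<q<2$. By Theorem \ref{sidon} and the closed graph theorem, one of these symbols fails to be a multiplier of $L^2(\T;X)$ for some UMD space $X$. In particular, Theorem \ref{sidon} becomes false if $X$ is restricted to reflexive Lebesgue spaces and Schatten classes.

\end{document}
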